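# The twisted non-abelian de Rham theorem for arbitrary coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-abelian character map of Fiorenza, Sati and Schreiber rests on a twisted non-abelian de Rham theorem. They prove it for coefficient bundles whose fiber, base and total space are nilpotent and of finite rational type, with nilpotent monodromy, and they expect that the construction survives without these assumptions. We remove all of them. The theorem holds for every fibration between connected spaces, and as an equivalence of cocycle spaces. Its cocycles consist of a flat principal bundle, a cutoff function, and differential forms satisfying non-linear Bianchi identities. We also show that the resulting character map loses no rational information, over any smooth manifold.

## 1. Introduction

**The non-abelian character map.** Let $\rho:E\to B$ be a fibration with fiber $A$, let $X$ be a smooth manifold, and let $\tau:X\to B$ be a twist. The twisted non-abelian cohomology $H^\tau(X;\rho)$ is the set of components of the space of homotopy lifts of $\tau$ to $E$. The main theorem of [FSS, §3.3] identifies its real version with concordance classes of twisted flat $L_\infty$-algebra valued forms:

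$$H^\tau(X;L_{\mathbb R}\rho)\;\simeq\;H^{\tau_{\rm dR}}_{\rm dR}(X;\mathfrak l\rho).\tag{1}$$

The character map is $\mathbb R$-rationalization followed by (1). The theorem assumes that $A$, $E$ and $B$ are connected, nilpotent and of finite rational type, and that $\pi_1B$ acts nilpotently on $H_\bullet(A;\mathbb R)$.

**Need for arbitrary coefficients.** These assumptions exclude $S^1\vee S^2$ and Cohomotopy twisted over $B\mathrm O(2m)$. They also exclude integral Morava K-theory, a case left open in [FSS, §4.1]. The remark "Technical assumptions" in [FSS, §3.2] records the expectation that they can be dropped.

**Flat forms with monodromy.** For a general space one must decide how much of the fundamental group to rationalize. A *marking* of $\rho$ is a pair of normal subgroups $N_E\subset\pi_1E$ and $N_B\subset\pi_1B$ with $\rho_*N_E=N_B$. The corresponding covers $\widetilde E$ and $\widetilde B$ are rationalized, and the quotients $\Gamma=\pi_1/N$ stay discrete. The *trivial* marking $N=1$ always exists. The *full* marking $N=\pi_1$ exists when $A$ is connected.

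A flat form consists of a principal $\Gamma$-bundle $P\to X$, an equivariant function $c$ on $P$ with values in an affine space, and equivariant forms $F_1,F_2,\dots$ on $P$ with

$$dF_i=\kappa_i(c,dc,F_1,\dots,F_{i-1}).\tag{2}$$

For $\Gamma=1$ the data $P$ and $c$ can be omitted, and (2) is a Maurer–Cartan equation.

**Main Theorem.** *Let $\rho:E\to B$ be any fibration between connected spaces, with any marking. It has an $\mathbb R$-rationalization $L_{\mathbb R}\rho$, characterized by a universal property, and an algebraic model $\mathfrak l\rho$, such that the following hold for every smooth manifold $X$.*

**(i)** *Every twist $\tau:X\to L_{\mathbb R}B$ is represented by a flat form $\tau_{\rm dR}$, unique up to concordance. The bijection (1) holds and comes from a weak equivalence of cocycle spaces* (Theorem 4.1).

**(ii)** *Two classes have the same character if and only if they agree after rationalization over $\mathbb Q$* (Theorem 4.4).

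**(iii)** *Suppose that $\widetilde E$ and $\widetilde B$ are nilpotent, as they always are for the trivial marking. Then $L_{\mathbb R}$ tensors all higher homotopy groups with $\mathbb R$, and the fiber of $L_{\mathbb R}\rho$ is $L_{\mathbb R}A$* (Theorem 3.7).

Under the assumptions of [FSS], the full marking gives back their theorem (Remark 4.2). In general, neither the marking nor the function $c$ can be dispensed with (Proposition 4.8).

**State of the literature.** The equivariant version of (1) in [SS1] and the recent survey [SS2] work with simply connected coefficients of finite type.

Rational and real homotopy theory for arbitrary fundamental groups was developed by Brown–Szczarba [BS], and by Gómez-Tato–Halperin–Tanré [GHT] for universal covers of finite type. Pridham [Pr] uses forms with local coefficients to model pro-algebraic homotopy types. Lie and coalgebra models without finite type go back to Quillen [Qu] and Neisendorfer [Ne]; see also [BFMT].

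Concordance classes are representable in great generality [MW][BBP]. This covers the untwisted case of our Theorem 2.12, but it does not supply a system of forms for given coefficients.

We borrow the killing of homology classes from Sullivan [Su] and the induction over central extensions from Hinich [Hi] and Getzler [Ge]. Averaging with cutoff functions is standard for proper actions, and the use of polynomial forms to represent classes of flat bundles is in the spirit of Dupont [Du]. The closest relative of part (ii) that we know is Emprin's descent of gauge equivalences along extensions of scalars [Em].

**Conventions.** The field $k$ is $\mathbb Q$ or $\mathbb R$. A dgc-algebra is a unital, non-negatively graded, commutative differential graded algebra. Vector spaces and modules may have any dimension. Spaces are simplicial sets, $\mathrm{Sing}$ is the smooth singular complex, and $Z/\!\!/\Gamma$ is the Borel construction. Homology has rational coefficients, and $H_q(Z,Y)$ is the relative homology of a given map $Y\to Z$. The main classical results that we use are stated in the Appendix.

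## 2. Non-abelian de Rham cohomology

We define flat forms with values in towers of extensions (Definition 2.8) and compute their cocycle spaces (Theorem 2.12).

### 2.1 dg-Spaces and cutoffs

Chevalley–Eilenberg algebras involve linear duals, which is where finite type enters. We work instead with the functor of flat forms.

**Definition 2.1** (dg-Spaces).

**(i)** A *dg-space* over $k$ is a functor $\mathcal X$ from dgc-algebras over $k$ to sets which is a small colimit of representable functors $\operatorname{Spec}R=\operatorname{Hom}(R,-)$. These are the accessible functors, so they are closed under small limits and colimits.

**(ii)** For a vector space $W$, let $\Omega^p(\mathcal X;W)$ be the space of natural transformations $\mathcal X(R)\to R^p\otimes W$. The complex $\Omega^\bullet(-;W)$ sends $\operatorname{Spec}R$ to $R\otimes W$ and colimits to limits.

**(iii)** A map of dg-spaces is a *de Rham equivalence* if it induces a quasi-isomorphism on $\Omega^\bullet(-;W)$ for every $W$.

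**Example 2.2** (Basic dg-spaces).

**(i)** For a nonempty set $S$, put
$$\operatorname{Aff}(S)(R)=\Big\{c\in R^0\otimes k[S]\ \Big|\ \sum\nolimits_s c_s=1\Big\}.$$
The dg-space $\Delta^m=\operatorname{Aff}(\{0,\dots,m\})$ is represented by the polynomial forms on the $m$-simplex. We write $t$ for the coordinate on $\Delta^1$.

**(ii)** A space $Y$ gives a dg-space $|Y|=\operatorname{colim}_{\Delta[m]\to Y}\Delta^m$, with a tautological map $|Y|\to\operatorname{Aff}(Y_0)$. The right adjoint of $|-|$ is the realization $\langle\mathcal X\rangle=\operatorname{Hom}(\Delta^\bullet,\mathcal X)$.

**(iii)** We identify a manifold $P$, possibly with corners, with the real dg-space $\operatorname{colim}_U\operatorname{Spec}\Omega^\bullet_{\rm dR}(U)$, where $U$ runs over relatively compact open subsets. Then $\Omega^\bullet(P;W)$ consists of the smooth forms that locally take values in finite-dimensional subspaces of $W$. The smooth closed simplices $\Delta^m_\infty$ give variants $|Y|_\infty$ and $\langle\mathcal X\rangle_\infty$ of (ii). The symbol $P\times\Delta^m_\infty$ always denotes the product manifold.

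**(iv)** Restricting a rational dg-space $\mathcal X$ to real algebras gives $\mathcal X_{\mathbb R}$, with a natural map $\langle\mathcal X\rangle\to\langle\mathcal X_{\mathbb R}\rangle$. Restriction preserves limits and colimits and sends $\operatorname{Spec}R$ to $\operatorname{Spec}(R\otimes\mathbb R)$. Hence $\Omega^\bullet(\mathcal X_{\mathbb R};W)=\Omega^\bullet(\mathcal X;W)$ for every real vector space $W$.

**Lemma 2.3** (Linear de Rham theorems).

**(i)** *Integration is a quasi-isomorphism from $\Omega^\bullet(|Y|;W)$, and from $\Omega^\bullet(|Y|_\infty;W)$, to $C^\bullet(Y;W)$.*

**(ii)** *The projections $\mathcal X\times\operatorname{Aff}(S)\to\mathcal X$ and $P\times\Delta^m_\infty\to P$ are de Rham equivalences.*

**(iii)** *For a manifold $P$ without boundary, $|\mathrm{Sing}\,P|_\infty\to P$ is a de Rham equivalence.*

*Proof.* (i) The hypotheses of A.1 are preserved by tensoring with $W$.

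(ii) Fix $s\in S$. Given a point $(x,c)$ over $R$, evaluate a form at the point $(x,(1-t)s+tc)$ over $R[t,dt]$, and integrate over $t\in[0,1]$. This is a chain homotopy between the identity and restriction to $\mathcal X\times\{s\}$. The same formula works for $P\times\Delta^m_\infty$. It preserves local finite-dimensionality by compactness.

(iii) The homotopy formula proves the claim for convex open subsets of $\mathbb R^d$. Both sides have Mayer–Vietoris sequences and turn disjoint unions into products. The usual induction [Br, V.9] gives the claim for $P$. ∎

**Definition 2.4** (Cutoffs). Let a discrete group $\Gamma$ act on $\mathcal X$. A *cutoff* is an equivariant map $\mathcal X\to\operatorname{Aff}(\Gamma)$.

If $S$ is a free $\Gamma$-set, then $\operatorname{Aff}(S)$ has a cutoff. So does every principal $\Gamma$-bundle $P\to X$. To see this, take a locally finite partition of unity on $X$ with compact supports in evenly covered open sets. Lift each function to one sheet, and let $u$ be the sum of the lifts. Then $c(p)=\sum_\gamma u(\gamma^{-1}p)\,\gamma$ is a cutoff.

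**Lemma 2.5** (Cutoffs give acyclicity). *If $\mathcal X$ has a cutoff and $W$ is a $\Gamma$-module, then $H^q(\Gamma;\Omega^p(\mathcal X;W))=0$ for $q>0$. Hence an equivariant de Rham equivalence $\mathcal Y\to\mathcal X$ induces a quasi-isomorphism on $\Omega^\bullet(-;W)^\Gamma$.*

*Proof.* Embed $M=\Omega^p(\mathcal X;W)$ as the constant functions in $\operatorname{Map}(\Gamma,M)$. With the diagonal action, the latter module is coinduced. The formula $f\mapsto\sum_\gamma c_\gamma f(\gamma)$ is a finite sum at each point of $\mathcal X$, and it defines an equivariant retraction onto $M$. So $M$ is acyclic.

For the second claim, $\mathcal Y$ inherits a cutoff. The mapping cone is then an exact, bounded below complex of acyclic modules, so its invariants are exact. ∎

### 2.2 Towers and flat forms

**Definition 2.6** (Towers). Let $\mathfrak g$ be a dg-space with $\Gamma$-action, $V$ a $\Gamma$-module, $n\ge1$, and $\kappa\in\Omega^{n+1}(\mathfrak g;V)^\Gamma$ a closed form. The associated *extension of degree $n$* is
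$$\mathfrak g[V,n,\kappa](R)=\{(x,F)\in\mathfrak g(R)\times(R^n\otimes V)\mid dF=\kappa(x)\}.$$
A *$\Gamma$-tower* is a finite or infinite sequence of extensions
$$\operatorname{Aff}(S)=\mathfrak g_0\leftarrow\mathfrak g_1\leftarrow\mathfrak g_2\leftarrow\cdots,$$
where $S$ is a nonempty $\Gamma$-set. We write $\mathfrak g$ for the tower and for its limit.

The points of $\mathfrak g$ are the solutions of (2). If $S$ is a point and all the modules are finite-dimensional, then $\mathfrak g$ is represented by a Sullivan algebra.

**Definition 2.7** (Bundles of towers). A *bundle* $\mathfrak p:\mathfrak e\to\mathfrak b$ consists of:

- a homomorphism $\theta:\Gamma_E\to\Gamma_B$ and a $\theta$-equivariant surjection $S_E\to S_B$;
- a $\Gamma_B$-tower $\mathfrak b$ starting at $\operatorname{Aff}(S_B)$;
- a $\Gamma_E$-tower $\mathfrak e$ starting at $\operatorname{Aff}(S_E)$, in which the pullbacks of the extensions of $\mathfrak b$ occur, in order, as a subsequence.

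The remaining extensions of $\mathfrak e$ are its *fiber extensions*. Adjoining them one at a time exhibits $\mathfrak e$ as the limit of
$$\mathfrak e^{(0)}=\operatorname{Aff}(S_E)\times_{\operatorname{Aff}(S_B)}\mathfrak b\;\leftarrow\;\mathfrak e^{(1)}\leftarrow\mathfrak e^{(2)}\leftarrow\cdots .$$
A single tower is a bundle over the point, with $\Gamma_B=1$.

**Definition 2.8** (Twisted non-abelian de Rham cohomology). Let $\mathfrak p$ be a bundle of real towers.

**(i)** A *flat $\mathfrak b$-valued form* on $X$ is a pair $\tau_{\rm dR}=(P_B,y)$ of a principal $\Gamma_B$-bundle and an equivariant map $y:P_B\to\mathfrak b$.

**(ii)** A *flat $\tau_{\rm dR}$-twisted form* is a triple $(P,f,x)$. Here $P$ is a principal $\Gamma_E$-bundle, $f:P\to P_B$ is a $\theta$-equivariant map over $X$, and $x:P\to\mathfrak e$ is an equivariant lift of $yf$.

**(iii)** Two such forms are *concordant* if they are isomorphic to the restrictions, at $0$ and $1$, of a flat form on $X\times\mathbb R$ twisted by the pullback of $\tau_{\rm dR}$. The set of concordance classes is $H^{\tau_{\rm dR}}_{\rm dR}(X;\mathfrak p)$. For a single tower we write $H_{\rm dR}(X;\mathfrak g)$.

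### 2.3 The de Rham theorem for towers

**Definition 2.9** (Frames). A *frame* is a cosimplicial dg-space $\mathcal X^\bullet$ with $\Gamma_E$-action and an invariant map to $\Delta^\bullet$, such that $\mathcal X^0$ has a cutoff and all maps $\mathcal X^m\to\mathcal X^0$ are de Rham equivalences.

Given an equivariant map $\mathcal X^0\to\mathfrak b$, let $M(\mathcal X^\bullet)$ be the simplicial set whose $m$-simplices are the equivariant lifts of $\mathcal X^m\to\mathcal X^0\to\mathfrak b$ to $\mathfrak e$. Define $M^{(i)}$ in the same way using $\mathfrak e^{(i)}$.

**Lemma 2.10** (Invariance). *The space $M^{(0)}$ is a contractible Kan complex, and each $M^{(i)}\to M^{(i-1)}$ is a Kan fibration. A map of frames which is a de Rham equivalence in cosimplicial degree $0$ induces weak equivalences on all $M^{(i)}$ and on $M$.*

*Proof.* For a module $W$ put $C^p_m=\Omega^p(\mathcal X^m;W)^{\Gamma_E}$, with cocycles $Z^p_m$, coboundaries $B^p_m$ and cohomology $H^p_m$.

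The simplicial vector space $C^p_\bullet$ is a module over $\Omega^0(\Delta^\bullet;k)$. Multiplication by the edge $t$ is a homotopy from $0$ to the identity, so $C^p_\bullet$ is contractible. By Lemma 2.5, $H^p_\bullet$ is simplicially constant. Consider the exact sequences
$$0\to Z^p_\bullet\to C^p_\bullet\to B^{p+1}_\bullet\to0,\qquad 0\to B^{p+1}_\bullet\to Z^{p+1}_\bullet\to H^{p+1}_\bullet\to0.\tag{3}$$
They show that $d:C^p_\bullet\to Z^{p+1}_\bullet$ is a surjective homomorphism onto a union of components, hence a Kan fibration.

The given map of frames induces isomorphisms on $H^p_\bullet$, again by Lemma 2.5. Starting from $Z^0=H^0$, induction on $p$ with (3) shows that it induces weak equivalences on all $Z^p_\bullet$.

Let $K=\ker(k[S_E]\to k[S_B])$. The non-equivariant lifts of $\mathcal X^0\to\mathfrak b$ to $\mathfrak e^{(0)}$ form a nonempty torsor under $\Omega^0(\mathcal X^0;K)$. This torsor has a fixed point, since $H^1$ vanishes by Lemma 2.5. Thus $M^{(0)}\cong C^0_\bullet$ for $W=K$, which is contractible.

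If the $i$th fiber extension is $(V,n,\kappa)$, then, with $W=V$,
$$M^{(i)}=M^{(i-1)}\times_{Z^{n+1}_\bullet}C^n_\bullet .$$
This is a pullback along a Kan fibration, so the claims for $M^{(i)}$ follow by induction. Finally, $M$ is the limit of a tower of Kan fibrations between Kan complexes. ∎

**Lemma 2.11** (Realization of towers). *An extension $(V,n,\kappa)$ realizes to a principal fibration with fiber $K(V,n)$, and integration of $F$ identifies $H_n$ of this fiber with $V$ when $k=\mathbb Q$. A bundle of towers realizes to a Kan fibration. The statements about fibrations also hold for $\langle-\rangle_\infty$, and $\langle\mathfrak g\rangle\to\langle\mathfrak g\rangle_\infty$ is a weak equivalence for every real tower.*

*Proof.* Use the trivial group and the frames $\Delta^\bullet$ and $\Delta^\bullet_\infty$. Here $H^p=0$ for $p>0$. So (3) shows that $C^n_\bullet\to Z^{n+1}_\bullet$ is a principal fibration with fiber $Z^n_\bullet=K(V,n)$. By Stokes' theorem, the resulting isomorphism $\pi_nZ^n_\bullet\cong V$ is integration, up to sign. The realization of an extension is a pullback of this fibration.

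After a choice of origins, $\langle\operatorname{Aff}S_E\rangle\to\langle\operatorname{Aff}S_B\rangle$ is a surjection of contractible simplicial vector spaces. This gives the claim about bundles. The last claim is Lemma 2.10 for $\Delta^\bullet_\infty\to\Delta^\bullet$. ∎

For a real $\Gamma$-tower put $\mathbf B\mathfrak g=\langle\mathfrak g\rangle_\infty/\!\!/\Gamma$. A flat form $\tau_{\rm dR}=(P_B,y)$ restricts to smooth simplices, and so defines a map $\tau:X\simeq\mathrm{Sing}\,P_B/\!\!/\Gamma_B\to\mathbf B\mathfrak b$.

The *de Rham cocycle space* is the homotopy colimit
$$\mathbf H^{\tau_{\rm dR}}_{\rm dR}(X;\mathfrak p)=\operatorname*{hocolim}_{(P,f)}M(P\times\Delta^\bullet_\infty)$$
over the groupoid of pairs $(P,f)$ from Definition 2.8. Its set of components is $H^{\tau_{\rm dR}}_{\rm dR}(X;\mathfrak p)$. Indeed, pairs $(P,f)$ on $X\times\mathbb R$ are pulled back from $X$, and concordances over $[0,1]$ and over $\mathbb R$ are interchangeable by reparametrization.

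**Theorem 2.12** (De Rham theorem for towers). *For every bundle $\mathfrak p$ of real towers, $\mathbf H^{\tau_{\rm dR}}_{\rm dR}(X;\mathfrak p)$ is weakly equivalent, naturally in $X$, to the space of homotopy lifts of $\tau$ through $\mathbf B\mathfrak e\to\mathbf B\mathfrak b$.*

*Proof.* For a Kan complex $Z$ with $\Gamma$-action there is a natural equivalence
$$\operatorname{Map}(X,Z/\!\!/\Gamma)\simeq\operatorname*{hocolim}_{P}\operatorname{Map}_\Gamma(\mathrm{Sing}\,P,Z).\tag{4}$$
This holds because $\operatorname{Map}(X,B\Gamma)$ is the groupoid of principal $\Gamma$-bundles, and the homotopy fiber over $P$ is the space of sections of the associated bundle. Now we have
$$\begin{aligned}
\mathbf H^{\tau_{\rm dR}}_{\rm dR}(X;\mathfrak p)&\simeq\operatorname*{hocolim}_{(P,f)}M\big(|\mathrm{Sing}\,P\times\Delta[\bullet]|_\infty\big)\\
&\simeq\operatorname*{hocolim}_{(P,f)}\operatorname{hofib}_y\Big(\operatorname{Map}_{\Gamma_E}(\mathrm{Sing}\,P,\langle\mathfrak e\rangle_\infty)\to\operatorname{Map}_{\Gamma_B}(\mathrm{Sing}\,P_B,\langle\mathfrak b\rangle_\infty)\Big)\\
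&\simeq\operatorname{hofib}_\tau\big(\operatorname{Map}(X,\mathbf B\mathfrak e)\to\operatorname{Map}(X,\mathbf B\mathfrak b)\big).
\end{aligned}\tag{5}$$

The first step is Lemma 2.10 for the natural map of frames $|\mathrm{Sing}\,P\times\Delta[\bullet]|_\infty\to P\times\Delta^\bullet_\infty$, using Lemma 2.3.

For the second step, $f$ identifies $P_B$ with $\Gamma_B\times_{\Gamma_E}P$. The displayed map is therefore induced by the Kan fibration $\langle\mathfrak e\rangle_\infty\to\langle\mathfrak b\rangle_\infty$. It is itself a Kan fibration because $\Gamma_E$ acts freely on $\mathrm{Sing}\,P$. By adjunction, its strict fiber is the space $M$ in the first line.

The third step follows from (4), since the pairs $(P,f)$ form the homotopy fiber over $P_B$ of the functor from $\Gamma_E$-bundles to $\Gamma_B$-bundles. ∎

## 3. $\mathbb R$-Rational homotopy theory

We show that every marked fibration is modeled by a bundle of towers (Proposition 3.4), and that the resulting $\mathbb R$-rationalization is canonical (Theorem 3.7). Towers are rational unless stated otherwise.

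### 3.1 Finite towers

For a nilpotent group $N$, let $N\otimes\mathbb R$ be the Campbell–Hausdorff group of its rational Malcev Lie algebra tensored with $\mathbb R$.

**Lemma 3.1** (Finite towers without finite type). *Let $\mathfrak g$ be a finite tower. Then the counit $|\langle\mathfrak g\rangle|\to\mathfrak g$ is a de Rham equivalence, and $\pi_n\langle\mathfrak g_{\mathbb R}\rangle\cong\pi_n\langle\mathfrak g\rangle\otimes\mathbb R$ for $n\ge1$.*

*Proof.* The group action plays no role here. Let $\mathfrak h$ be the fiber of $\mathfrak g$ over an element $s\in S$.

First, $\mathfrak g\cong\operatorname{Aff}(S)\times\mathfrak h$. Suppose this is known at one stage. By Lemma 2.3(ii), the next cocycle has the form $\kappa=\kappa|_s+d\lambda$. The substitution $F\mapsto F-\lambda$ gives the product decomposition at the next stage. So it suffices to treat $\mathfrak h$.

Next, $\mathfrak h$ is a filtered union of subfunctors $\operatorname{Spec}R_\alpha$, where $R_\alpha$ is a Sullivan algebra on finitely many generators of positive degree. Again suppose this is known at one stage. On $\operatorname{Spec}R_\alpha$ the next cocycle is an element of $R_\alpha^{n+1}\otimes V$, so it lies in $R_\alpha^{n+1}\otimes V'$ for all large enough finite-dimensional $V'\subset V$. The extensions of $\operatorname{Spec}R_\alpha$ by these $V'$ exhaust the next stage.

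Integration defines chain maps $C_\bullet\langle\operatorname{Spec}R_\alpha\rangle\to R_\alpha^\vee$ to the degreewise duals. Their duals are quasi-isomorphisms by A.2, so they are quasi-isomorphisms. Take the filtered colimit and apply $\operatorname{Hom}(-,W)$. This shows that
$$\Omega^\bullet(\mathfrak h;W)=\lim\nolimits_\alpha\operatorname{Hom}(R_\alpha^\vee,W)\longrightarrow C^\bullet(\langle\mathfrak h\rangle;W)$$
is a quasi-isomorphism. With Lemma 2.3(i), this is the first claim.

The second claim holds for each $\operatorname{Spec}R_\alpha$ by A.3, and it passes to filtered colimits. ∎

Now let $\mathfrak g$ be a finite $\Gamma$-tower with a cutoff, let $Z=\langle\mathfrak g\rangle$, and let $e:Y\to Z$ be equivariant. For a $\Gamma$-module $W$, form the cone
$$D^q(W)=\Omega^q(\mathfrak g;W)\oplus\Omega^{q-1}(|Y|;W),\qquad d(\kappa,F)=(d\kappa,\;e^*\kappa-dF).$$
By Lemmas 2.3 and 3.1, its cohomology is $\operatorname{Hom}(H_q(Z,Y),W)$. By Lemma 2.5, its terms are $\Gamma$-acyclic. Hence there is a first-quadrant spectral sequence
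$$H^p\big(\Gamma;\operatorname{Hom}(H_q(Z,Y),W)\big)\;\Longrightarrow\;H^{p+q}\big(D(W)^\Gamma\big).\tag{6}$$

**Lemma 3.2** (Killing relative homology). *Let $n\ge1$ and let $\varphi:H_{n+1}(Z,Y)\to V$ be a map of $\Gamma$-modules. Assume that $H_q(Z,Y)=0$ for $q\le n$, or that $V$ is coinduced. Then there are an extension $\mathfrak g[V,n,\kappa]$, with realization $Z'$, and an equivariant lift $Y\to Z'$, giving an exact sequence*
$$H_{n+2}(Z,Z')\to H_{n+1}(Z',Y)\to H_{n+1}(Z,Y)\xrightarrow{\varphi}V\to H_n(Z',Y)\to H_n(Z,Y)\to0.$$
*Moreover $H_q(Z',Y)=H_q(Z,Y)$ for $q<n$.*

*Proof.* In the first case, the rows $q\le n$ of (6) vanish for $W=V$. In the second case the modules $\operatorname{Hom}(H_q,V)$ are coinduced, so the columns $p>0$ vanish. Either way, $\varphi$ is represented by an invariant cocycle $(\kappa,F)\in D^{n+1}(V)$. Such a cocycle is exactly an extension together with an equivariant lift of $e$.

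By Lemma 2.11 and the Serre spectral sequence, $H_q(Z,Z')=0$ for $q\le n$, and $H_{n+1}(Z,Z')\cong H_n(K(V,n))\cong V$. This isomorphism is evaluation of the cocycle formed by $\kappa$ and the tautological form on $Z'$. That cocycle pulls back to $(\kappa,F)$. So the sequence above is the long exact sequence of $Y\to Z'\to Z$. ∎

### 3.2 Models of local coefficient bundles

Let $\rho:E\to B$ be a Kan fibration between connected Kan complexes, with a marking. Put $\Gamma_E=\pi_1E/N_E$ and $\Gamma_B=\pi_1B/N_B$. Then $\rho$ lifts to a Kan fibration $\widetilde E\to\widetilde B$, which is equivariant along the induced map $\theta:\Gamma_E\to\Gamma_B$. Its fiber $\widetilde A$ is connected. We call the marking *nilpotent* if $\widetilde E$ and $\widetilde B$ are nilpotent spaces.

**Definition 3.3** (Models). A *model* of a $\Gamma$-space $Y$ is a $\Gamma$-tower $\mathfrak g$, with a cutoff on $\mathfrak g_0$, together with an equivariant map $Y\to\langle\mathfrak g\rangle$ such that the inverse systems $\{H_q(\langle\mathfrak g_i\rangle,Y)\}_i$ are pro-zero for all $q$. This means that each term receives the zero map from a later term.

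A *model* of a marked fibration is a bundle $\mathfrak e\to\mathfrak b$ with compatible maps that make $\mathfrak e$ and $\mathfrak b$ models of $\widetilde E$ and $\widetilde B$.

**Proposition 3.4** (Existence of models). *Every marked fibration has a model.*

*Proof.* Write $\widehat Y=\widetilde E$ and $Y=\widetilde B$. Let $S_E$ and $S_B$ be their vertex sets, and start from the tautological maps to $\operatorname{Aff}(S_E)$ and $\operatorname{Aff}(S_B)$. At each moment we will have a bundle of finite towers. Its realization is a fibration $\widehat Z\to Z$ with connected fiber $\Phi$.

Let $T$ be the total cofiber of the square of chain complexes of $\widehat Y,Y,\widehat Z,Z$. We maintain the condition
$$H_1(Z,Y)=0,\qquad H_2(T)=0.\tag{$*$}$$
We have $H_1(Y,\widehat Y)=0$ because $N_E\to N_B$ is onto. So, given $H_1(Z,Y)=0$, the two long exact sequences of $T$ show that $H_2(T)=0$ is equivalent to each of the following:

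- **(a)** $H_2(Y,\widehat Y)\to H_2(Z,\widehat Z)$ is onto.
- **(b)** $H_1(\widehat Z,\widehat Y)=0$, and $H_2(\widehat Z,\widehat Y)\to H_2(Z,Y)$ is onto.

Condition $(*)$ holds at the start, when $Z$ and $\widehat Z$ are contractible. The group $H_2(Z,\widehat Z)$ is the group of coinvariants $H_1(\Phi)_{\pi_1Z}$. Therefore (a) survives a fiber extension of degree at least $2$. It also survives an extension of the base followed by pullback, because extensions are surjective on $\pi_1$.

For each $n\ge1$ we now describe a round which preserves $(*)$ and induces the zero map on both $H_{n+1}(Z,Y)$ and $H_{n+1}(\widehat Z,\widehat Y)$.

*Round $n\ge2$.* Embed $H_{n+1}(Z,Y)$ in a coinduced module, extend the base by Lemma 3.2, and pull back. Then do the same for $H_{n+1}(\widehat Z,\widehat Y)$ with a fiber extension.

*Round $1$.* Extend the base using the identity of $V=H_2(Z,Y)$, and call the result $Z'$. Then $H_1(Z',Y)=0$, the map $H_2(Z',Y)\to H_2(Z,Y)$ is zero, and
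$$H_3(Z,Z')\to H_2(Z',Y)\quad\text{is onto.}\tag{7}$$
Put $\widehat Z''=\widehat Z\times_ZZ'$. By (a), condition $(*)$ holds for $\widehat Z''\to Z'$. In particular $H_1(\widehat Z'',\widehat Y)=0$.

Let $\varphi$ be the surjection of $H_2(\widehat Z'',\widehat Y)$ onto its image in $H_2(\widehat Z,\widehat Y)$. Let $\widehat Z'$ be the corresponding fiber extension of $\widehat Z''$. By Lemma 3.2, $H_1(\widehat Z',\widehat Y)=0$, and the image of $H_2(\widehat Z',\widehat Y)$ in $H_2(\widehat Z'',\widehat Y)$ is $\ker\varphi$. So the map to $H_2(\widehat Z,\widehat Y)$ is zero.

It remains to check the surjectivity in (b). The group $\ker\varphi$ is the image of $H_3(\widehat Z,\widehat Z'')$. By (7), it suffices to show that $H_3(\widehat Z,\widehat Z'')\to H_3(Z,Z')$ is onto.

In the relative Serre spectral sequence of the principal fibration $Z'\to Z$, the only terms of total degree $3$ are
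$$E^2_{0,3}=H_2(K(V,1)),\qquad E^2_{1,2}=H_1(Z)\otimes V.$$
Both consist of permanent cycles. The same holds for $\widehat Z''\to\widehat Z$. Since $H_1(\widehat Z)\to H_1(Z)$ is onto, the required map is onto.

Performing the rounds in the order $1;\,1,2;\,1,2,3;\dots$ gives a model. ∎

For nilpotent markings there is a much smaller model.

**Proposition 3.5** (Minimal models). *A fibration with a nilpotent marking has a model with finitely many extensions of each degree. The modules of its fiber extensions of degree $n$ are the lower central quotients of $\pi_n(\widetilde A)\otimes\mathbb Q$ under the action of $N_E\otimes\mathbb Q$. The analogous statement holds for $\mathfrak b$ and $\pi_n(\widetilde B)\otimes\mathbb Q$.*

For the trivial marking there is thus one fiber extension in each degree $n$, with module $\pi_n(\widetilde A)\otimes\mathbb Q$.

*Proof.* The construction below, applied first to $B\to*$, gives $\mathfrak b$, with $\widetilde B\to\langle\mathfrak b\rangle$ a rationalization. So assume that $\mathfrak b$ is given, and start as in Proposition 3.4.

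Write $Z^+=\langle\mathfrak e^{(i)}\rangle$ for the realization of the fiber extensions made so far. It is nilpotent and rational. Choose a rationalization $\widetilde E\to\widetilde E_{\mathbb Q}$ which is a cofibration. By obstruction theory, the maps $\widetilde E\to Z^+$ extend compatibly over $\widetilde E_{\mathbb Q}$. Let $\Psi$ be the homotopy fiber of $\widetilde E_{\mathbb Q}\to Z^+$. At the start $\Psi\simeq\widetilde A_{\mathbb Q}$, and $\pi_1\widetilde E_{\mathbb Q}$ acts nilpotently on its homotopy groups, by A.5.

Suppose that $\Psi$ is $(n-1)$-connected. Include all base extensions of degree at most $n+1$ in the current finite tower, and let $Z$ be its realization. The fiber of $Z^+\to Z$ is $(n+1)$-connected. Hence $\pi_q(Z,\widetilde E_{\mathbb Q})=\pi_{q-1}\Psi$ for $q\le n+1$. By A.4, $H_q(Z,\widetilde E)=0$ for $q\le n$, and $V=H_{n+1}(Z,\widetilde E)$ is the quotient of $\pi_n\Psi$ by the action of $\pi_1\widetilde E_{\mathbb Q}$.

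Apply Lemma 3.2 to the identity of $V$. The new homotopy fiber sits in a fiber sequence
$$\Psi'\to\Psi\to K(V,n).$$
By naturality of the Hurewicz map, $\pi_n\Psi\to V$ is the quotient map. So $\pi_n\Psi'$ is the next term of the lower central series, and the other homotopy groups are unchanged. After finitely many steps the fiber is $n$-connected, and we pass to $n+1$.

In the limit, $\widetilde E\to\langle\mathfrak e\rangle$ is a rationalization, and each $H_q(\langle\mathfrak e_i\rangle,\widetilde E)$ vanishes for large $i$. ∎

### 3.3 $\mathbb R$-Rationalization

**Definition 3.6** (Rationalization of marked fibrations). For a model $\mathfrak p:\mathfrak e\to\mathfrak b$, put
$$L_{\mathbb Q}E=\langle\mathfrak e\rangle/\!\!/\Gamma_E,\qquad L_{\mathbb R}E=\langle\mathfrak e_{\mathbb R}\rangle/\!\!/\Gamma_E .$$
There are maps $E\simeq\widetilde E/\!\!/\Gamma_E\to L_{\mathbb Q}E\to L_{\mathbb R}E$. Define $L_kB$ and $L_k\rho$ likewise. Put $\mathfrak lB=\mathfrak b_{\mathbb R}$ and $\mathfrak l\rho=\mathfrak p_{\mathbb R}$.

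For real $\Gamma$-towers define the simplicial set of morphisms
$$\operatorname{Map}(\mathfrak g,\mathfrak h)=\lim\nolimits_j\operatorname{colim}_i\operatorname{Hom}_\Gamma(\mathfrak g_i\times\Delta^\bullet,\mathfrak h_j).$$
These sets make towers into a simplicial category, and $\langle-\rangle$ into a simplicial functor.

**Theorem 3.7** (Properties of $\mathbb R$-rationalization).

**(i)** *For every real $\Gamma_E$-tower $\mathfrak h$, restriction is a weak equivalence*
$$\operatorname{Map}(\mathfrak e_{\mathbb R},\mathfrak h)\xrightarrow{\ \simeq\ }\operatorname{Map}_{\Gamma_E}(\widetilde E,\langle\mathfrak h\rangle).$$
*Hence $L_{\mathbb R}E$, $L_{\mathbb R}B$ and $L_{\mathbb R}\rho$ are independent of the model, up to homotopy. The same holds over $\mathbb Q$.*

**(ii)** *The space $\langle\mathfrak e\rangle$ is the Bousfield–Kan $\mathbb Q$-completion of $\widetilde E$.*

**(iii)** *For a nilpotent marking, $\pi_n(L_{\mathbb R}E)\cong\pi_n(E)\otimes\mathbb R$ for $n\ge2$, and $\pi_1(L_{\mathbb R}E)$ is an extension of $\Gamma_E$ by $N_E\otimes\mathbb R$. The same holds for $B$.*

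**(iv)** *For a nilpotent marking, the homotopy fiber of $L_{\mathbb R}\rho$ is $L_{\mathbb R}A$, where each component of $A$ is marked by its cover $\widetilde A$.*

*Proof.* (i) Consider the maps of frames $|\widetilde E\times\Delta[\bullet]|\to(\mathfrak e_i)_{\mathbb R}\times\Delta^\bullet$. The $E_2$-terms of (6) have colimit zero over $i$, by Definition 3.3. With Example 2.2(iv), it follows that
$$\operatorname{colim}_i\Omega^\bullet((\mathfrak e_i)_{\mathbb R};W)^{\Gamma_E}\to\Omega^\bullet(|\widetilde E|;W)^{\Gamma_E}$$
is a quasi-isomorphism for every real module $W$.

Filtered colimits preserve pullbacks, Kan fibrations, contractibility and the sequences (3). So the induction in Lemma 2.10, applied to the colimits over $i$, proves the claim for each $\mathfrak h_j$. Now take the limit over $j$ of these towers of Kan fibrations.

Given two models, we obtain morphisms in both directions that are compatible, up to homotopy, with the maps from $\widetilde E$. By the same equivalence, their composites are homotopic to the identities. Taking $\mathfrak h=\mathfrak b_{\mathbb R}$, with $\Gamma_E$ acting through $\theta$, shows that $\mathfrak p_{\mathbb R}$ is determined by $\rho$ up to homotopy. The argument over $\mathbb Q$ is the same.

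(ii) This is A.6, applied to the tower $\{\langle\mathfrak e_i\rangle\}$.

(iii) Use the model of Proposition 3.5. Each homotopy group is then attained at a finite stage, and Lemma 3.1 applies.

(iv) Use the same model. Let $\widetilde A$ be the fiber over a vertex $b$ of $\widetilde B$. Pull the fiber extensions back along $\operatorname{Aff}(\widetilde A_0)\times\{b\}\to\mathfrak e^{(0)}$. This gives a $(\ker\theta)$-tower $\mathfrak a$.

Over either field, $\langle\mathfrak a\rangle$ maps by a weak equivalence to the fiber of $\langle\mathfrak e\rangle\to\langle\mathfrak b\rangle$. Indeed, this map is the base change, along a Kan fibration, of a map between contractible spaces. By A.5, $\widetilde A\to\langle\mathfrak a\rangle$ is a rationalization, so $\mathfrak a$ is a model of $\widetilde A$.

The components of the homotopy fibers of $\rho$ and of $L_{\mathbb R}\rho$ are both indexed by the cosets of $\theta(\Gamma_E)$ in $\Gamma_B$. For the corresponding translates of $b$, they are $\widetilde A/\!\!/\ker\theta$ and $\langle\mathfrak a_{\mathbb R}\rangle/\!\!/\ker\theta$. ∎

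## 4. The twisted non-abelian character map

We combine the two preceding sections (Theorem 4.1), determine what the character detects (Theorem 4.4), and give examples.

### 4.1 The twisted non-abelian de Rham theorem

**Theorem 4.1** (Twisted non-abelian de Rham theorem for arbitrary coefficients). *Let $\rho:E\to B$ be any fibration between connected spaces, with any marking, and let $X$ be any smooth manifold.*

**(i)** *There is a natural bijection $[X,L_{\mathbb R}B]\simeq H_{\rm dR}(X;\mathfrak lB)$.*

**(ii)** *If $\tau$ and $\tau_{\rm dR}$ correspond under this bijection, then the space of homotopy lifts of $\tau$ through $L_{\mathbb R}\rho$ is weakly equivalent to $\mathbf H^{\tau_{\rm dR}}_{\rm dR}(X;\mathfrak l\rho)$. In particular, (1) holds.*

*Proof.* Choose a model by Proposition 3.4. By Lemma 2.11, $L_{\mathbb R}\rho$ is equivalent to $\mathbf B\mathfrak e_{\mathbb R}\to\mathbf B\mathfrak b_{\mathbb R}$. Apply Theorem 2.12 to $\mathfrak b_{\mathbb R}\to*$ for (i), and to $\mathfrak p_{\mathbb R}$ for (ii). ∎

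Connectedness of $E$ and $B$ is no restriction, since over each component of $X$ one can treat their components separately.

**Remark 4.2** (The nilpotent finite type case). Under the assumptions of [FSS], take the full marking and represent $E$ and $B$ by Kan complexes with one vertex. Then the groups $\Gamma$ are trivial, the sets $S$ are points, and the modules in Proposition 3.5 are finite-dimensional. So $\mathfrak p$ is represented by the minimal relative Sullivan model of $\rho$. Definitions 2.8 and 3.6 become those of [FSS], and (1) becomes their theorem.

**Definition 4.3** (Twisted character map). Let $\tau:X\to B$ be a twist. We use the same letter for its images in $L_{\mathbb Q}B$ and $L_{\mathbb R}B$. Choose a flat form $\tau_{\rm dR}$ and a homotopy from $\tau$ to its classifying map. The *character map* is
$$\mathrm{ch}_\rho:\ H^\tau(X;\rho)\longrightarrow H^\tau(X;L_{\mathbb Q}\rho)\longrightarrow H^\tau(X;L_{\mathbb R}\rho)\simeq H^{\tau_{\rm dR}}_{\rm dR}(X;\mathfrak l\rho).$$

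### 4.2 What the character detects

**Theorem 4.4** (Rational faithfulness). *For every marked fibration, every manifold $X$ and every twist $\tau:X\to L_{\mathbb Q}B$, the map*
$$H^\tau(X;L_{\mathbb Q}\rho)\to H^\tau(X;L_{\mathbb R}\rho)$$
*is injective.*

*Proof.* By (4), the twist is represented by a bundle $P_B$ and an equivariant map $|\mathrm{Sing}\,P_B|\to\mathfrak b$. The last two steps of (5) apply equally to polynomial realizations. With Lemma 2.10 they give
$$H^\tau(X;L_k\rho)=\coprod_{[P,f]}\pi_0(M_k)\big/\operatorname{Aut}(P,f),$$
where $M_k$ is formed over $k$ with the frame $|\mathrm{Sing}\,P|\times\Delta^\bullet$. So it suffices to show that $\pi_0M_{\mathbb Q}\to\pi_0M_{\mathbb R}$ is injective.

Choose a decomposition $\mathbb R=\mathbb Q\oplus U$ of rational vector spaces. It splits every real polynomial form into a rational part and a $U$-part, compatibly with $d$ and with the group action.

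Let $x,x'$ be vertices of $M_{\mathbb Q}$, joined by an edge $p$ of $M_{\mathbb R}$. By induction on $i$ we construct:

- an edge $q$ of $M^{(i)}_{\mathbb Q}$ from $x$ to $x'$, lifting the edge constructed at the previous stage;
- a loop $\ell=x+dt\wedge\mu$ in $M^{(i)}_{\mathbb R}$, where $\mu$ has one component for each of the first $i$ fiber extensions and has coefficients in $U$;
- a $2$-simplex $\sigma$ of $M^{(i)}_{\mathbb R}$ whose edges $01$, $12$, $02$ are $\ell$, $q$, $p$.

For $i=0$ the loop is constant, and $q$ and $\sigma$ exist by contractibility.

Let $(V,n,\kappa)$ be the next fiber extension, and let $F,F'$ be the corresponding components of $x,x'$. On a simplex with rational polynomial de Rham algebra $R$, the point $\ell$ is defined over the rational subalgebra
$$R\oplus dt\wedge(R\otimes U)\;\subset\;(R\otimes\mathbb R)[t,dt].$$
Since $\kappa$ is natural for rational algebras and closed, we get
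$$\kappa(\ell)=\kappa(x)+dt\wedge w,$$
where $w$ is closed and has coefficients in $U$. Thus $F+tw$ lifts $\ell$.

Together with $p$, this lift forms a horn over $\sigma$, which we fill by Lemma 2.10. The new edge $12$ has a last component $G$ that runs from $F+w$ to $F'$ and satisfies $dG=\kappa(q)$. Split it as $G=G_{\mathbb Q}+G_U$.

The form $\kappa(q)$ is rational. Hence $G_{\mathbb Q}$ is a rational lift of $q$ from $F$ to $F'$, and we take it as the new $q$. The form $G_U$ is closed and runs from $w$ to $0$. Put
$$\beta=\int_1^tG_U,\qquad\nu=-\beta|_{t=0}.$$
Then $d\beta=G_U$ and $d\nu=-w$. So $F+dt\wedge\nu$ lifts $\ell$, and we take it as the new $\ell$.

It remains to correct the $2$-simplex. Its edges $01$, $12$, $02$ differ from the required ones by $d(-t\nu)$, $d\beta$ and $0$. The forms $-t\nu$, $\beta$, $0$ agree at the vertices, so they define a map $\partial\Delta[2]\to C^{n-1}_\bullet$. Since $C^{n-1}_\bullet$ is a contractible Kan complex, this map has a filler $b$. Subtracting $db$ from the last component gives the new $\sigma$.

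The edges $q$ are compatible for all $i$. They therefore define an edge from $x$ to $x'$ in $M_{\mathbb Q}$. ∎

### 4.3 Examples

**Example 4.5** (Twisted Cohomotopy without orientations). For $m\ge2$, consider
$$S^{2m-1}\to B\mathrm O(2m-1)\to B\mathrm O(2m)$$
with the trivial marking. Both groups $\Gamma$ are $\mathbb Z/2$. For a finite group the point has a cutoff, so $c$ can be omitted.

Averaging representatives of the characteristic classes gives a model. Its base consists of closed invariant forms $p_1,\dots,p_{m-1}$ and a closed anti-invariant form $\chi$. Its only fiber extension is $dF=\chi$. So the character takes values in primitives of $\chi$ with coefficients in the orientation line, modulo exact forms.

**Example 4.6** (A wedge of spheres). For $A=S^1\vee S^2$ with the trivial marking, $\Gamma=\mathbb Z$, and the first form has values in $\pi_2(A)\otimes\mathbb R=\mathbb R[z^{\pm1}]$. On $X=S^2$, the character is the inclusion of $\mathbb Z[z^{\pm1}]$ in $\mathbb R[z^{\pm1}]$, both taken modulo multiplication by powers of $z$.

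**Example 4.7** (Spectra not of finite type). A connected infinite loop space $A$ is rationally a product of Eilenberg–MacLane spaces. With the full marking it therefore has a model with all $\kappa_i=0$, and the character takes values in
$$\prod\nolimits_nH^n_{\rm dR}(X;\pi_n(A)\otimes\mathbb R).$$
This includes integral Morava K-theory.

Finally, the two pieces of structure that we have added to the setting of [FSS] are necessary.

**Proposition 4.8** (Necessity of markings and cutoffs).

**(i)** *Let $\eta:\mathrm{id}\to L$ be a natural transformation of endofunctors of connected homotopy types with $L(B\mathbb Z/2)\simeq*$. Then the image of $\pi_2B\mathrm O(2)$ under $\eta_*$ is killed by $2$. So no functor that agrees with the $\mathbb R$-rationalization of* [FSS] *on nilpotent spaces of finite type can tensor $\pi_2$ with $\mathbb R$ for all spaces.*

**(ii)** *Let $A$ be the homotopy fiber of the fundamental class $T^3\to K(\mathbb Z,3)$, with the trivial marking. Then $L_{\mathbb R}A$ is not equivalent over $B\mathbb Z^3$ to $\mathbf B\mathfrak g$ for any $\mathbb Z^3$-tower $\mathfrak g$ starting at a point.*

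*Proof.* (i) A reflection gives a map $B\mathbb Z/2\to B\mathrm O(2)$ which is an isomorphism on $\pi_1$. By naturality, $\eta$ kills $\pi_1B\mathrm O(2)$. The generator of this group acts on $\pi_2$ by $-1$. Hence $\eta_*(a)=\eta_*(-a)$ for all $a\in\pi_2B\mathrm O(2)$.

(ii) If a tower starts at a point, then its realization has a single vertex, which is fixed by the group. So $\mathbf B\mathfrak g\to B\mathbb Z^3$ has a section.

On the other hand, the barycenter $\phi=\sum_\gamma c_\gamma\,\gamma$ maps $\operatorname{Aff}(\mathbb Z^3)$ equivariantly to affine $3$-space. The invariant form $d\phi^1d\phi^2d\phi^3$ represents the fundamental class of $T^3$. So $A$ has the model with the single Bianchi identity
$$dF=d\phi^1\wedge d\phi^2\wedge d\phi^3 .$$
On the bundle $\mathbb R^3\to T^3$, the right side has integral $1$ for every $c$. Hence there is no flat form on this bundle. By Theorem 4.1, $L_{\mathbb R}A\to B\mathbb Z^3$ has no section. ∎

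## Appendix. Classical results

**A.1** ([FHT, §§10–11]). A simplicial cochain complex is *extendable* if every compatible family of elements on $\partial\Delta[m]$ extends to $\Delta[m]$. A levelwise quasi-isomorphism of extendable simplicial cochain complexes induces a quasi-isomorphism on every simplicial set. Integration, from polynomial or smooth forms on simplices to simplicial cochains, is such a map.

**A.2** ([Su][BG, §§9–10]). If $R$ is a rational Sullivan algebra on finitely many generators of positive degree, then $R\to\Omega^\bullet(|\langle\operatorname{Spec}R\rangle|;\mathbb Q)$ is a quasi-isomorphism.

**A.3** ([Be, Theorems 1.1 and 2.3]). Such an $R$ is the Chevalley–Eilenberg algebra of a nilpotent $L_\infty$-algebra $\mathfrak n$. There are natural isomorphisms $\pi_n\langle\operatorname{Spec}(R\otimes k)\rangle\cong H_{n-1}(\mathfrak n)\otimes k$ for $n\ge1$, with the Campbell–Hausdorff product for $n=1$.

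**A.4** ([Ha, Theorem 4.37]). Let $(Z,Y)$ be an $n$-connected pair of connected spaces, with $n\ge1$. Then $H_q(Z,Y;\mathbb Z)=0$ for $q\le n$, and $H_{n+1}(Z,Y;\mathbb Z)$ is the quotient of $\pi_{n+1}(Z,Y)$ by the action of $\pi_1Y$.

**A.5** ([BK, II.4 and V.3]). Let $Y\to Z$ be a fibration between connected nilpotent spaces, with connected fiber. Then the fiber is nilpotent, $\pi_1Y$ acts nilpotently on its homotopy groups, and rationalization preserves the fiber sequence. The reduced integral homology groups of a nilpotent rational space are rational vector spaces.

**A.6** ([BK, III.6]). Let $\{Z_i\}$ be a tower of fibrations, each $Z_i$ being built from a contractible space by finitely many principal fibrations with fibers $K(V,n)$, where $V$ is a rational vector space and $n\ge1$. If $Y$ is connected and $Y\to\{Z_i\}$ induces pro-isomorphisms on rational homology, then $\lim_iZ_i$ is the $\mathbb Q$-completion of $Y$.
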